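\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumption}[thm]{Assumptions}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Crepant Birational Geometry of Projective Contact Manifolds}
\author{Claude}
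\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study birational maps of complex projective contact manifolds
  which preserve the canonical class. In the first part we classify
  the crepant birational contractions onto projective varieties: the
  manifold is $\P(T_Y)$, where $Y$ is a bundle of rational homogeneous
  manifolds, and the contraction is the relative Springer map. In the
  second part we treat $K$-equivalences which are not assumed to come
  from a contraction. They are isomorphisms if $Y$ is not uniruled. If
  $b_2(Y)=1$ and $Y$ is covered by rational curves of degree less than
  twice the pseudoindex, a non-trivial $K$-equivalence forces $Y$ to be
  homogeneous and is the flop of the Springer map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold of dimension $2n+1\geq 3$. A
\emph{contact structure} on $X$ is given by a line bundle $L$ and a
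form $\theta\in H^0(X,\Omega^1_X\otimes L)$ for which
$\theta\wedge(d\theta)^n$ vanishes nowhere. In that case
$-K_X=(n+1)L$.

The projective contact manifolds are now known. By
Kebekus--Peternell--Sommese--Wi\'sniewski \cite{KPSW00} and Demailly
\cite{Dem02}, they are Fano with $b_2=1$ or of the form $\P(T_Y)$. The
Fano ones have recently been shown to be homogeneous \cite{Ope26,
HLW26}; see \cite{Fu26} for an account, and \cite{Liu26} for the
K\"ahler case.

The main step in \cite{KPSW00} is the classification of the
contractions of $X$ on which $K_X$ is negative. None of these is
birational. This paper deals with the boundary case, in which $K_X$ is
trivial on the contracted curves. Here birational examples exist. If
$g:Y\to B$ is a smooth morphism of projective manifolds with rational
homogeneous fibers, we have the \emph{Springer contraction}
$$
\phi_g:\P(T_Y)\longrightarrow \Proj_B\bigoplus_{k\geq 0}g_*\Sym^kT_Y ,
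$$
see section~\ref{sect:springer}. In section~\ref{sect:contractions} we
show that there are no others.

\begin{thm}\label{thm:contraction}
  Let $X$ be a projective contact manifold and $\phi:X\to X_0$ a
  birational morphism onto a normal projective variety. Assume that
  $\phi$ is not an isomorphism and that $K_X\cdot C=0$ for all curves
  $C$ contracted by $\phi$. Then $X\cong\P(T_Y)$, and there is a smooth
  morphism $g:Y\to B$ with rational homogeneous fibers such that
  $\phi=\phi_g$.
\end{thm}

This classifies the singular contact varieties in the sense of
\'Smiech \cite{Smi22} which have a projective crepant resolution. It
also describes all flops of projective contact manifolds over a
projective base.

\begin{cor}\label{cor:singular}
  Let $X_0$ be a singular projective contact variety which has a
  projective crepant resolution. Then there is a projective manifold
  $B$ such that every projective crepant resolution of $X_0$ is the
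  Springer contraction of a bundle of rational homogeneous manifolds
  over $B$. If $X_0$ is Fano, we may take $B$ to be a point.
\end{cor}

The three-dimensional case is treated in \cite{Smi22}. For
projectivized nilpotent orbit closures see Fu \cite{Fu06}, and for the
flops between Springer resolutions see Namikawa \cite{Nam06}. When
$T_Y$ is nef and big, the crepant contraction of $\P(T_Y)$ was studied
in \cite{SW04, MOS15}.

In section~\ref{sect:Kequiv} we no longer assume that a contraction
exists. A birational map $f:X\dashrightarrow X'$ of projective manifolds
is a \emph{$K$-equivalence} if the pull-backs of $K_X$ and $K_{X'}$ to
its graph are numerically equivalent. The curves on which $f$ is
undefined need not span an extremal ray, so Mori theory does not apply
to them. We write $\iota(Y)$ for the pseudoindex of a Fano manifold
$Y$, that is, the least anticanonical degree of a rational curve.

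\begin{thm}\label{thm:Kequiv}
  Let $Y$ be a projective manifold, and let
  $f:\P(T_Y)\dashrightarrow X'$ be a $K$-equivalence which is not an
  isomorphism.
  \begin{enumerate}
  \item The manifold $Y$ is uniruled.
  \item Assume that $b_2(Y)=1$ and that $Y$ is covered by rational
    curves $C$ with $-K_Y\cdot C<2\iota(Y)$. Then $Y$ is rational
    homogeneous, its Springer contraction is small, and $f$ is the flop
    of this contraction.
  \end{enumerate}
\end{thm}

The degree condition in (2) holds if $Y$ is covered by rational curves
of degree one for some ample line bundle. It also holds if
$\iota(Y)>\frac12(\dim Y+1)$. No positivity of $T_Y$ is assumed. The
stratified Mukai flop between the dual Grassmannians $G(k,N)$ and
$G(N-k,N)$, where $1<k<N/2$, is an example.

Both theorems rely on the recent solution of the Campana--Peternell
conjecture in the preprint \cite{Li26}, which we quote as
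fact~\ref{fact:Li}. It is used only in the last step of each proof, to
pass from freeness of rational curves to homogeneity. What we prove here
is that freeness.

We fall short of a complete description of the crepant birational
geometry of contact manifolds. The following questions remain open.

\begin{problem}
  Is every $K$-equivalence of projective contact manifolds a
  composition of flops of Springer contractions? For $b_2(Y)=1$ this
  amounts to removing the degree condition from
  theorem~\ref{thm:Kequiv}.
\end{problem}

\begin{problem}
  Does theorem~\ref{thm:contraction} hold if $X_0$ is only a Moishezon
  space?
\end{problem}

\section{Preliminaries}

\begin{notation}
  Let $Y$ be a projective manifold of dimension $m=n+1\geq 2$. We set
  $X=\P(T_Y)$, the variety of lines in $\Omega^1_Y$, and
  $L=\O_{\P(T_Y)}(1)$, so that $K_X=-mL$. The total space of
  $\Omega^1_Y$ is called $M$, and the complement of its zero section is
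  called $M^\bullet$. Thus $M^\bullet$ is the $\C^*$-bundle over $X$
  associated with $L^*$. Both projections $X\to Y$ and $M\to Y$ are
  denoted by $\pi$. We write $\lambda$ for the tautological $1$-form on
  $M$ and $\omega=d\lambda$ for the symplectic form. We fix a Hermitian
  norm $|\cdot|$ on $\Omega^1_Y$.
\end{notation}

\subsection{Rational curves in the cotangent bundle}

A morphism $\P_1\to M$ is a pair $(u,\xi)$ with $u:\P_1\to Y$ and
$\xi\in H^0(u^*\Omega^1_Y)$. A non-constant map $u$ is \emph{free} if
$u^*T_Y$ is nef. Equivalently, no non-zero section of $u^*\Omega^1_Y$
has a zero. Freeness is an open condition, and the non-free curves of
bounded degree lie in a proper closed subset of $Y$, see
\cite[II, 3.11]{Kol96}. Note that a compact curve in $M^\bullet$ maps
onto a curve in $X$ on which $K_X$ has degree zero.

Consider a family of morphisms $\P_1\to M$ over a smooth base $S$.
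Every holomorphic $1$-form on $S\times\P_1$ comes from $S$. Hence the
two evaluation maps $e_1,e_2:S\times\P_1\times\P_1\to M$ satisfy
\begin{equation}\label{eq:twopoint}
  e_1^*\lambda=e_2^*\lambda \qquad\text{and}\qquad e_1^*\omega=e_2^*\omega .
\end{equation}

\subsection{Two classification results}

\begin{fact}[{\cite[1.1, 2.12, 2.14]{KPSW00}, \cite{Dem02}}]
  \label{fact:KPSW}
  A projective contact manifold which is not Fano is of the form
  $\P(T_Y)$, with contact line bundle $\O_{\P(T_Y)}(1)$. Every Mori
  contraction of a projective contact manifold onto a variety of
  positive dimension is a projection $\P(T_Y)\to Y$. Up to an
  automorphism of $\Omega^1_Y$, the contact form is the one induced by
  $\lambda$.
\end{fact}

\begin{fact}[{\cite[main theorem and thm.~35.2]{Li26}}]\label{fact:Li}
  A projective manifold $F$ is rational homogeneous in each of the
  following cases.
  \begin{enumerate}
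  \item $F$ is rationally connected, and all rational curves on $F$ are
    free.
  \item $F$ has Picard number one, and the normalized space of rational
    curves on $F$ has a proper covering component all of whose members
    are free.
  \end{enumerate}
\end{fact}

\subsection{Springer contractions}\label{sect:springer}

Let $g:Y\to B$ be smooth with rational homogeneous fibers. These fibers
are rigid, so $g$ is an analytic fiber bundle, say with fiber $F$. Over
a small ball in $B$ the bundle $T_Y$ is the sum of $T_F$ and a trivial
bundle. The bundle $T_F$ is globally generated, and the moment map on
the cotangent bundle of $F$ is generically finite. Therefore $L$ is
generated and big over $B$. This defines the birational morphism
$\phi_g$. It contracts exactly those curves $C$ which lie over a point
of $B$ and satisfy $L\cdot C=0$.

\subsection{$K$-equivalences}

Let $f:X\dashrightarrow X'$ be a $K$-equivalence. Let $\Gamma$ be the
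normalization of its graph, with projections $p:\Gamma\to X$ and
$q:\Gamma\to X'$.

\begin{lem}\label{lem:Kequiv}
  We have $\Exc(p)=\Exc(q)$. The contact structure of $X$ induces a
  contact structure $(L',\theta')$ on $X'$, and the generic
  identification of $L$ with $L'$ extends to an isomorphism
  $p^*L\cong q^*L'$.
\end{lem}
\begin{proof}
  Since $X$ and $X'$ are smooth, both exceptional loci have pure
  codimension one. They are the supports of the effective divisors
  $K_\Gamma-p^*K_X$ and $K_\Gamma-q^*K_{X'}$. The difference of these
  divisors is numerically trivial. Applying the negativity lemma
  \cite[3.39]{KM98} to $p$ and to $q$, we see that it is zero.

  In particular, $f$ is an isomorphism in codimension one. So $L$ and
  $\theta$ extend to $X'$, and $\theta'\wedge(d\theta')^n$ has no
  zeroes. Finally, the generic identification gives
  $p^*L=q^*L'(\Delta)$ with $\Delta$ exceptional and numerically
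  trivial. Hence $\Delta=0$.
\end{proof}

\section{Contact manifolds with a crepant contraction}
\label{sect:contractions}

Throughout this section $\phi:X\to X_0$ is as in
theorem~\ref{thm:contraction}. Then $X$ is not Fano, so $X=\P(T_Y)$ by
fact~\ref{fact:KPSW}. A line in a fiber of $\pi$ has negative canonical
degree and is not contracted by $\phi$. The pull-back of a suitable
ample $\Q$-divisor on $X_0$ is therefore of the form
$$
D\equiv L+\pi^*A ,
$$
where $A$ is a $\Q$-divisor on $Y$. The divisor $D$ is nef and big. By
the relative base-point-free theorem, a multiple of $L$ is a pull-back
from $X_0$.

\subsection{Splitting type of $T_Y$ on rational curves}

\begin{lem}\label{lem:splitting}
  Let $u:\P_1\to Y$ be non-constant. If $\deg u^*A=0$, then $u$ is
  free. If $\deg u^*A<0$, then $u^*T_Y$ is ample.
\end{lem}
\begin{proof}
  A summand $\O(e)$ of $u^*T_Y$ defines a lift of $u$ to $X$. The
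  $D$-degree of this lift is $e+\deg u^*A$, and it is non-negative.
\end{proof}

\subsection{The induced contraction of $Y$}

\begin{prop}\label{prop:mori}
  There is a Mori contraction $g:Y\to B$ such that $A$ is the pull-back
  of an ample $\Q$-divisor on $B$.
\end{prop}
\begin{proof}
  For $\gamma\in\NE(Y)$ set $\tilde\gamma=D^{m-1}\cdot\pi^*\gamma$. As
  $D$ is nef, $\tilde\gamma\in\NE(X)$. Moreover
  \begin{equation}\label{eq:lift}
    \pi_*\tilde\gamma=\gamma,\qquad
    (-K_Y+mA)\cdot\gamma=D\cdot\tilde\gamma\geq 0 .
  \end{equation}

  We first show that $A$ is nef. By \eqref{eq:lift}, $A$ is non-negative
  on the part of $\NE(Y)$ where $K_Y\geq 0$. If $A$ is not nef, the cone
  theorem thus gives a $K_Y$-negative extremal ray on which $A$ is
  negative. By lemma~\ref{lem:splitting}, $T_Y$ is ample on a rational
  curve spanning this ray. Deformations of that curve join two general
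  points, so the contraction of the ray maps $Y$ to a point. Hence $Y$
  has Picard number one and $-A$ is ample. Since $D$ is nef and
  $\pi$-ample, $L\equiv D-\pi^*A$ is ample. This is impossible, because
  $X$ is not Fano.

  Next consider the face $\NE(X)\cap D^\perp$. Its elements push forward
  to zero on $X_0$, so $K_X$ vanishes on it. Write $D$ as the sum of an
  ample $\Q$-divisor and an effective $\Q$-divisor $\Delta$. For small
  $\epsilon>0$ the pair $(X,\epsilon\Delta)$ is klt, and
  $K_X+\epsilon\Delta$ is negative on the face. By the cone theorem
  \cite[3.7]{KM98}, the face is spanned by finitely many rational
  curves. Each of them has degree zero for $L$ and for $\pi^*A$. It
  therefore projects onto a curve in $Y$, which is free by
  lemma~\ref{lem:splitting}. Consequently $\pi^*K_Y$ is negative on all
  non-zero elements of the face.

  Now let $0\neq\gamma\in\NE(Y)$ satisfy $A\cdot\gamma=0$. If
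  $K_Y\cdot\gamma\geq 0$, then \eqref{eq:lift} shows that $\tilde\gamma$
  is a non-zero element of $\NE(X)\cap D^\perp$. This gives
  $K_Y\cdot\gamma=\pi^*K_Y\cdot\tilde\gamma<0$, a contradiction. So $A$
  supports a $K_Y$-negative face of $\NE(Y)$. This face is non-zero,
  since $\phi$ contracts a curve. We let $g$ be its contraction.
\end{proof}

The next proposition is a variant of the smoothness theorems
\cite[5.2]{DPS94} and \cite[4.4]{SW04}. We include a proof which uses
rational curves only.

\begin{prop}\label{prop:smooth}
  Let $g:Y\to B$ be a Mori contraction such that every rational curve
  contracted by $g$ is free in $Y$. Then $g$ is smooth. Its fibers are
  Fano manifolds on which all rational curves are free.
\end{prop}
\begin{proof}
  Let $r$ be the dimension of a general fiber. Pick any point $y\in Y$,
  and let $F$ be the fiber through $y$. By \cite{HM07}, every point of
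  $F$ is joined to $y$ by a chain of rational curves in $F$. These
  curves are free, so the chain can be smoothed while keeping $y$ fixed
  \cite[II, 7.6]{Kol96}. The smoothings stay in $F$. Thus $F$ is covered
  by the closures of the loci of countably many families of maps
  $u:\P_1\to F$ with $u(0)=y$. Since $\dim F\geq r$, one of these loci
  has dimension at least $r$. By \cite[II, 3.10]{Kol96} we find such a
  map $u$ for which $u^*T_Y$ has at least $r$ positive summands. In
  other words, $h^0(u^*\Omega^1_Y)\leq m-r$.

  A general deformation $u'$ of $u$ lies in a general fiber. There
  $g^*\Omega^1_B$ provides $m-r$ independent sections of
  $u'^*\Omega^1_Y$. By semicontinuity, $h^0(u'^*\Omega^1_Y)=m-r$ for all
  $u'$ near $u$. These spaces form a vector bundle near the smooth point
  $[u]\in\Hom(\P_1,Y)$. Evaluation at $0$ is injective on each of them,
  because $u'$ is free. The map $u'\mapsto u'(0)$ is smooth at $[u]$.
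  Restricting to a local section of it, we obtain near $y$ a subbundle
  of $\Omega^1_Y$ which generically equals $g^*\Omega^1_B$.

  So the foliation defined by $g$ is regular on all of $Y$. Its general
  leaf is a Fano manifold. A regular foliation on a compact K\"ahler
  manifold which has a compact rationally connected leaf is induced by a
  submersion \cite[2.11]{Hor07}. Call this submersion $Y\to B'$; then
  $g$ factors through it. A rational curve contracted by $g$ is a limit
  of curves in general fibers, so it lies in a leaf. As the fibers of
  $g$ are rationally chain connected, $B'\to B$ is bijective. It is an
  isomorphism because $B$ is normal.

  The fibers are Fano by adjunction. For $u:\P_1\to F$, the globally
  generated bundle $u^*T_Y$ surjects onto the trivial bundle
  $u^*N_{F|Y}$. Such a surjection splits. Hence $u^*T_F$ is a direct
  summand of $u^*T_Y$, and is nef.
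\end{proof}

\subsection{Proof of theorem~\ref{thm:contraction}}

Let $g$ be the contraction of proposition~\ref{prop:mori}. By
lemma~\ref{lem:splitting}, proposition~\ref{prop:smooth} applies to $g$.
By fact~\ref{fact:Li}(1), the fibers of $g$ are rational homogeneous.

A curve contracted by $\phi$ has degree zero for $D$ and for $L$, hence
for $\pi^*A$. So it lies over a point of $B$. Conversely, a curve of
$L$-degree zero over a point of $B$ has $D$-degree zero. Thus $\phi$ and
$\phi_g$ contract the same curves. Both are birational morphisms onto
normal projective varieties, so they agree. \qed

\subsection{Proof of corollary~\ref{cor:singular}}

A projective crepant resolution $X\to X_0$ is a contact manifold
\cite{Smi22}, so theorem~\ref{thm:contraction} applies and gives a
morphism $X_0\to B$. If $X_0$ is Fano, we can take $D=L$. Then
$A\equiv 0$, and $B$ is a point.

Let $X^+\to X_0$ be another projective crepant resolution. The divisor
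$-K_{X^+}$ is big over $B$, and $\dim B<\dim X^+$. Hence $X^+$ has an
elementary Mori contraction over $B$. Since $b_2(X^+)\geq 2$, this is a
projection $\P(T_{Y^+})\to Y^+$ by fact~\ref{fact:KPSW}. Now repeat the
proof of theorem~\ref{thm:contraction} with the same ample divisor on
$X_0$. The resulting divisor $A^+$ on $Y^+$ is the pull-back of an ample
divisor on $B$. So the fibration which it defines is $Y^+\to B$. \qed

\section{Contact manifolds with a non-trivial $K$-equivalence}
\label{sect:Kequiv}

Let $f:X=\P(T_Y)\dashrightarrow X'$ be a $K$-equivalence which is not an
isomorphism. By lemma~\ref{lem:Kequiv}, neither $p$ nor $q$ is an
isomorphism. Let $M'^\bullet\to X'$ and $\Gamma^\bullet\to\Gamma$ be the
$\C^*$-bundles associated with $L'^*$ and with $p^*L^*\cong q^*L'^*$. We
obtain proper birational morphisms
$$
M^\bullet \xleftarrow{\ p\ }\Gamma^\bullet\xrightarrow{\ q\ }M'^\bullet .
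$$
The manifold $M'^\bullet$ carries a symplectic form $\omega'$ which
generically agrees with $\omega$. Choose a Hermitian norm on $L'^*$.
Since $\Gamma$ is compact, there is a constant $\kappa$ with
\begin{equation}\label{eq:norms}
  \kappa^{-1}|p(\gamma)|\leq |q(\gamma)|\leq\kappa\,|p(\gamma)|
  \qquad\text{for all }\gamma\in\Gamma^\bullet .
\end{equation}
This estimate will take the place of the missing contraction.

\subsection{The case where $Y$ is not uniruled}

\begin{proof}[Proof of theorem~\ref{thm:Kequiv}(1)]
  A curve contracted by $p$ maps onto a $K_{X'}$-trivial curve in $X'$.
  So $X'$ is not Fano, and $X'=\P(T_{Y'})$. By fact~\ref{fact:KPSW} we
  may assume that $\theta'$ is the standard form.

  Suppose that $Y$ is not uniruled. Then $\pi\circ f^{-1}$ contracts the
  general fiber of $X'\to Y'$. Hence $f$ covers a birational map
  $h:Y\dashrightarrow Y'$. The map
  $M^\bullet\dashrightarrow M'^\bullet$ preserves the tautological
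  $1$-forms, so it is the cotangent lift of $h$. By \eqref{eq:norms},
  the differentials of $h$ and $h^{-1}$ are bounded on Zariski open
  sets. Both maps are therefore Lipschitz on these sets, and extend
  holomorphically. So $h$ is an isomorphism. Then $f$ is an isomorphism
  too, a contradiction.
\end{proof}

\subsection{The relation defined by $f$}

\begin{assumption}\label{ass}
  From now on, $Y$ satisfies the hypotheses of
  theorem~\ref{thm:Kequiv}(2). Degrees of curves are taken with respect
  to $-K_Y$, and $d<2\iota(Y)$ is the least degree of a free rational
  curve.
\end{assumption}

Since $X$ contains a $K_X$-trivial curve, $Y\not\cong\P_m$. Hence
$d\leq m$ by \cite{CMS02}. Because $d<2\iota(Y)$, every map
$\P_1\to Y$ of degree $d$ is birational onto its image, and every family
of such curves is unsplit. We use two consequences, see
\cite[II, 2.14 and 5.4]{Kol96}.
\begin{itemize}
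\item After reparametrization, every sequence of maps of degree $d$ has
  a convergent subsequence.
\item Only finitely many rational curves of degree $d$ pass through two
  given distinct points.
\end{itemize}

Let $R\subset M^\bullet\times M^\bullet$ be the image of
$\Gamma^\bullet\times_{M'^\bullet}\Gamma^\bullet$. This is a reflexive
and symmetric algebraic relation which is proper over both factors. In
particular, its $k$-fold composition $R^k$ is Zariski closed. We write
$R(z)$ for the set of points related to $z$.

\begin{lem}\label{lem:relation}
  The relation $R$ has the following properties.
  \begin{enumerate}
  \item If $(z,z')\in R$, then $|z'|\leq\kappa^2|z|$.
  \item On the smooth locus of every irreducible subvariety of $R$ we
    have $\pr_1^*\omega=\pr_2^*\omega$.
  \item If $z$ lies on a compact curve in $M^\bullet$, then $R(z)$ has
    positive dimension at $z$.
  \end{enumerate}
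\end{lem}
\begin{proof}
  Statement (1) follows from \eqref{eq:norms}. For (2), let
  $\tilde\Gamma^\bullet$ be a resolution of $\Gamma^\bullet$. The
  subvariety is dominated by a smooth variety which maps to
  $\tilde\Gamma^\bullet\times_{M'^\bullet}\tilde\Gamma^\bullet$. On that
  variety both forms equal the pull-back of $\omega'$.

  For (3), let $H'$ be a general very ample divisor on $X'$ and $D$ its
  strict transform on $X$. Then $p^*D=q^*H'+\Delta$ with $\Delta$
  effective and exceptional. We have $\Delta\neq 0$, because $q^*H'$ is
  positive on the curves contracted by $p$. By the negativity lemma,
  $\Delta$ is negative on some curve contracted by $q$. The image of
  this curve in $X$ is $K_X$-trivial and $D$-negative. As $X$ has Picard
  number two, all $K_X$-trivial curves are $D$-negative. They are thus
  contained in the locus where $f$ is undefined.

  It follows that a point $\gamma\in p^{-1}(z)$ lies in
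  $\Exc(p)=\Exc(q)$. The fiber of $q$ has positive dimension at
  $\gamma$, and $p$ maps this fiber finitely into $R(z)$.
\end{proof}

\subsection{Deformations of rational curves in $M$}

Let $\mc H\subset\Hom(\P_1,M)$ be the space of pairs $(u,\xi)$ where $u$
has degree $d$. It is of finite type, and $\Aut(\P_1)\times\C^*$ acts on
each of its irreducible components. We call a component \emph{good} if
it contains a pair with $u$ free, and \emph{bad} otherwise.

The dimension bound in the next lemma goes back to Ran \cite{Ran95}.
Proving it with a deformation of the symplectic manifold is also a known
device, compare \cite{WW03}.

\begin{lem}\label{lem:connected}
  Every component of $\mc H$ has dimension at least $2m+1$. If a point
  lies on both a good and a bad component, then some good and some bad
  component meet in dimension at least $2m$ at this point.
\end{lem}
\begin{proof}
  Let $0\to\Omega^1_Y\to\mc E\to\O_Y\to 0$ be the Atiyah extension of an
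  ample line bundle, and let $V\supset M$ be the total space of $\mc E$.
  The extension does not split after pull-back by a non-constant map
  $u:\P_1\to Y$. So every section of $u^*\mc E$ is a section of
  $u^*\Omega^1_Y$. As a set, $\mc H$ is therefore open in
  $\Hom(\P_1,V)$.

  We have $\dim V=2m+1$, and $K_V$ is trivial. By \cite[2.6]{Deb01},
  $\mc H$ is locally the zero set of $k$ functions on a smooth variety
  of dimension $2m+1+k$, for some $k$. This gives the first statement.
  By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, the
  germ of such a set cannot be disconnected by removing a closed subset
  of dimension less than $2m$. This gives the second.
\end{proof}

Fix a good component $\mc H_1$ on which $\xi$ is not identically zero.
Its general member lies in $M^\bullet$. Let $E\subset M^\bullet$ be the
closure of the locus swept out by such members, and let $c$ be its
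codimension. Let $N\subset E\times E$ be the closure of the set of pairs
of points lying on a common member. We write $\Lambda_z$ for the fiber
of $\pr_1:N\to E$ over $z$. The first part of the following lemma is
familiar from symplectic geometry, see \cite{WW03, AV15}.

\begin{lem}\label{lem:leaves}
  Let $z\in E$ be general.
  \begin{enumerate}
  \item The kernel of $\omega|_E$ is a foliation of rank $c$, and
    $\Lambda_z$ is the closure of its leaf through $z$.
  \item The variety $E$ dominates $Y$.
  \item The members of $\mc H_1$ through $z$ form a proper family of
    curves in $M^\bullet$. In particular, $\Lambda_z$ is projective.
  \end{enumerate}
\end{lem}
\begin{proof}
  Finitely many curves of degree $d$ join two distinct points of $Y$,
  and along a free curve $\xi$ is determined by its value at one point.
  This has two consequences. First, $\pi$ is generically finite on each
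  component of $\Lambda_z$. Second,
  $\dim N=\dim\mc H_1+2-3\geq 2m$, so each component of $\Lambda_z$ has
  dimension at least $c$.

  By \eqref{eq:twopoint} we have $\pr_1^*\omega=\pr_2^*\omega$ on $N$.
  Hence $\Lambda_z$ is tangent to the kernel of $\omega|_E$. This kernel
  has rank at most $c$. So its rank is $c$, and the components of
  $\Lambda_z$ are closures of leaves. Each component is swept out by
  curves through $z$, and the foliation is regular at $z$. This proves
  (1).

  Suppose that $E$ does not dominate $Y$. Near $\pi(z)$ choose a
  function $h$ which vanishes on $\pi(E)$ and has $dh\neq 0$. By (1),
  the Hamiltonian vector field of $h\circ\pi$ is tangent to the leaves.
  It is non-zero and tangent to the fibers of $\pi$. This contradicts
  the generic finiteness of $\pi|_{\Lambda_z}$, and (2) follows.

  By (2), all curves of degree $d$ through $\pi(z)$ are free. Let
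  $(u_i,\xi_i)$ be a sequence in $\mc H_1$ with $\xi_i(0)=z$. We may
  assume that the $u_i$ converge to a free map $u$. If $\max|\xi_i|$
  were unbounded, a subsequence of the sections $\xi_i/\max|\xi_i|$
  would converge to a non-zero section of $u^*\Omega^1_Y$ which vanishes
  at $0$. This is impossible. So a subsequence of the $\xi_i$ converges.
  The limit takes the value $z$ at $0$ and therefore has no zero.
\end{proof}

\subsection{A uniform bound for covectors}

\begin{prop}\label{prop:bound}
  There is a constant $\kappa'$ such that every member $(u,\xi)$ of
  every good component satisfies
  \begin{equation}\label{eq:bound}
    |\xi(s)|\leq\kappa'\,|\xi(t)|\qquad\text{for all }s,t\in\P_1 .
  \end{equation}
\end{prop}
\begin{proof}
  There are finitely many components, and \eqref{eq:bound} is a closed
  condition. So it suffices to treat the general member of a component
  $\mc H_1$ as above. By lemma~\ref{lem:relation}(1), it is enough to
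  show that $N\subset R^k$ for some $k$.

  \subsubsection*{Claim 1:} for general $z\in E$, the set
  $R(z)\cap\Lambda_z$ has positive dimension at $z$.

  \subsubsection*{Proof of claim 1:} by lemma~\ref{lem:relation}(3),
  some irreducible component $T$ of $R\cap(E\times M^\bullet)$ strictly
  contains the diagonal of $E$. The variety $E_2=\pr_2(T)$ contains $E$.
  By lemma~\ref{lem:relation}(2), $\omega$ has the same generic rank on
  $E_2$ as on $E$, namely $2m-2c$. On a subvariety of codimension $c_2$
  the rank of $\omega$ is at least $2m-2c_2$. Hence $E_2=E$.

  Let $\sigma:E\dashrightarrow S$ be the dominant rational map whose
  general fibers are the $\Lambda_z$. At a general point of $T$, the
  kernel of the form $\pr_1^*\omega=\pr_2^*\omega$ equals both
  $\ker d(\sigma\circ\pr_1)$ and $\ker d(\sigma\circ\pr_2)$. So the
  closure of the image of $T$ in $S\times S$ has dimension $\dim S$. It
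  is irreducible and contains the diagonal, so it is the diagonal.
  Therefore the fiber of $T$ over a general $z$ lies in $\Lambda_z$.
  This fiber contains $z$, and it has positive dimension at each of its
  points because $\dim T>\dim E$.

  \subsubsection*{Claim 2:} if $\Lambda$ is the closure of a general
  leaf, then $\Lambda\times\Lambda\subset R^k$ for some $k$.

  \subsubsection*{Proof of claim 2:} let $\tilde\Lambda$ be the
  normalization of the projective variety $\Lambda$. By claim~1, a
  general point of $\Lambda$ lies on an irreducible curve $G$ with
  $G\times G\subset R^2$. This inclusion is a closed condition on $G$.
  Using the Chow variety, we thus find a proper covering family of
  connected curves on $\tilde\Lambda$ whose images in $\Lambda$ all
  satisfy it. By the quotient theorem \cite[IV, 4.16]{Kol96}, there are
  a dense open set $\tilde\Lambda^0\subset\tilde\Lambda$ and a proper
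  surjective morphism $\psi:\tilde\Lambda^0\to Q$ whose fibers are the
  classes of points joined by chains of these curves. After shrinking,
  we may assume that $Q$ is quasi-projective.

  We show that $Q$ is a point. Suppose otherwise. Let $z$ be a general
  point and $\Phi$ the fiber of $\psi$ through $z$. This fiber is
  compact and contains a curve $G$. By lemma~\ref{lem:leaves}(3), there
  is a $\P_1$-bundle $U$ over an irreducible normal projective base,
  with a surjection $e:U\to\tilde\Lambda$ which contracts a section to
  $z$. Let $Z\subset\tilde\Lambda$ be the closure of the preimage of a
  general hyperplane section of $Q$. Then $Z\cap\Phi=\emptyset$. A
  general ruling of $U$ is not contracted by $\psi\circ e$, so it meets
  $e^{-1}(Z)$. By properness, every ruling does.

  Choose an irreducible curve in $U$ which maps onto $G$. It avoids
  $e^{-1}(Z)$, so it is not a ruling. Pulling $U$ back to its
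  normalization, we obtain a ruled surface with three curves:
  \begin{itemize}
  \item a section $C_0$ which is contracted to $z$;
  \item a section $C_1$ which maps onto $G$;
  \item a multisection $C_2$ which maps into $Z$.
  \end{itemize}
  The surface has Picard number two, and $C_2\cdot C_0=C_2\cdot C_1=0$.
  So $C_0$ and $C_1$ are numerically proportional. This is absurd, since
  $C_0$ is contracted in $\tilde\Lambda$ and $C_1$ is not.

  Hence $Q$ is a point, and $\Lambda\times\Lambda$ is covered by the
  countably many closed sets $R^k$. Being irreducible, it lies in one of
  them.

  \subsubsection*{Application of claim 2:} the closed sets $R^k$ cover a
  dense open subset of the irreducible variety $N$. So one of them
  contains $N$.
\end{proof}

\subsection{Freeness of the limit curves}

The bound \eqref{eq:bound} passes to limits. On its own it does not make
a limit curve $u$ free, because $u^*\Omega^1_Y$ may have sections which
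are not limits. The next proposition shows that the set of such limits
is too small to be compatible with lemma~\ref{lem:connected}.

\begin{prop}\label{prop:small}
  Let $I\subset\mc H$ be an irreducible closed subset which is invariant
  under $\Aut(\P_1)\times\C^*$. Assume that every $(u,\xi)\in I$
  satisfies \eqref{eq:bound}, and that no such $u$ is free. Then
  $\dim I<2m$.
\end{prop}
\begin{proof}
  Suppose that $\dim I\geq 2m$. Let $S\subset\Hom(\P_1,Y)$ be the
  closure of the image of $I$, and let $W\subset Y$ be the closure of
  the locus of $S$. Since no member of $S$ is free, $W\neq Y$. Consider
  the map
  $$
  I\times\P_1\times\P_1\to W\times M,\qquad
  (u,\xi,s,t)\mapsto\bigl(u(s),\xi(t)\bigr),
  $$
  and let $J$ be its image. The set $J$ is closed. Indeed, a sequence of
  maps $u_i$ has a convergent subsequence after reparametrization, and
  by \eqref{eq:bound} the sections $\xi_i$ are bounded as soon as they
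  are bounded at one point.

  For fixed $u$ and $t$, the sections $\xi$ with $(u,\xi)\in I$ and with
  a given value at $t$ form an algebraic subset of $H^0(u^*\Omega^1_Y)$.
  This subset is bounded by \eqref{eq:bound}, hence finite. Moreover,
  only finitely many curves join two distinct points. So the general
  fibers of our map have dimension three, and $\dim J\geq 2m-1$.

  Let $J_y\subset M$ be the fiber of $J$ over a general point $y\in W$.
  The form $e_1^*\lambda$ vanishes on the locus where $u(s)=y$. By
  \eqref{eq:twopoint}, $\lambda$ vanishes on $J_y$. Thus $J_y$ is
  isotropic, and $\dim J_y\leq m$. Comparing dimensions, we find that
  $W$ is a divisor and that every component of $J_y$ is Lagrangian.

  Let $S^0\subset S$ be the set of smooth points $[u]$ at which the
  sections in $T_{[u]}S\subset H^0(u^*T_Y)$ generate a subsheaf of rank
  $m-1$. By generic smoothness of the evaluation map onto $W$, the set
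  $S^0$ is open and dense. It is invariant under $\Aut(\P_1)$. Let
  $(y,z)\in J$ be general and set $y'=\pi(z)$. Then $y'\neq y$, and $W$
  is smooth at $y'$. The pairs of points joined by a member of
  $S\setminus S^0$ form a set of smaller dimension than the pairs joined
  by a member of $S$. So all members of $S$ through $y$ and $y'$ belong
  to $S^0$.

  Let $h$ be a local equation for $W$ at $y'$. The function $h\circ\pi$
  vanishes on the Lagrangian variety $J_y$, so its Hamiltonian flow
  preserves $J_y$. This means that $z+\tau\,dh(y')\in J_y$ for all
  $\tau\in\C$. Since $J_y$ is closed and $\C^*$-invariant, we may divide
  by $\tau$ and pass to the limit. We obtain $dh(y')\in J_y$. Hence
  there are $(u,\xi)\in I$ and $t\in\P_1$ with $[u]\in S^0$ and
  $\xi(t)=dh(y')\neq 0$.

  By \eqref{eq:bound}, the section $\xi$ has no zero. It gives an exact
  sequence of vector bundles
  $$
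  0\to\mc K\to u^*T_Y\xrightarrow{\ \xi\ }\O_{\P_1}\to 0 .
  $$
  For $v\in T_{[u]}S$ the function $\xi(v)$ on $\P_1$ is constant. It
  vanishes at $t$, because $v(t)$ is tangent to $W$. So
  $T_{[u]}S\subset H^0(\mc K)$. Since $[u]\in S^0$, these sections
  generate $\mc K$ generically, and $\mc K$ is nef. Then $u^*T_Y$ is
  nef, contrary to our assumption.
\end{proof}

\begin{prop}\label{prop:free}
  Let $\mc V$ be an irreducible component of $\Hom(\P_1,Y)$ which
  contains a free map of degree $d$. Then all members of $\mc V$ are
  free.
\end{prop}
\begin{proof}
  For $[u]\in\mc V$, the bundle $u^*T_Y$ has rank $m$, degree $d\leq m$
  and a summand of degree at least $2$. Hence
  $H^0(u^*\Omega^1_Y)\neq 0$. Let $[u_0]\in\mc V$ be arbitrary. Write it
  as a limit of free maps $u_i$, and choose sections $\xi_i$ with
  $\max|\xi_i|=1$. The pairs $(u_i,\xi_i)$ lie on good components. A
  subsequence converges to a point $(u_0,\xi)$ of a good component.

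  Suppose that $u_0$ is not free. Then $u_0^*\Omega^1_Y$ has a section
  $\nu\neq 0$ which vanishes somewhere. The pairs $(u_0,\xi+\tau\nu)$,
  where $\tau\in\C$, form an irreducible curve in $\mc H$. For large
  $|\tau|$ they violate \eqref{eq:bound}. By
  proposition~\ref{prop:bound}, this curve lies on a bad component. So
  $(u_0,\xi)$ lies on both a good and a bad component.

  By lemma~\ref{lem:connected}, the intersection of some good and some
  bad component has an irreducible component $I$ with $\dim I\geq 2m$.
  The set $I$ is invariant under the connected group
  $\Aut(\P_1)\times\C^*$. Its members satisfy \eqref{eq:bound}, and none
  of them is free. This contradicts proposition~\ref{prop:small}.
\end{proof}

\subsection{Proof of theorem~\ref{thm:Kequiv}(2)}

A component $\mc V$ as in proposition~\ref{prop:free} defines a proper
covering component of the normalized space of rational curves on $Y$,
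and all of its members are free. By fact~\ref{fact:Li}(2), $Y$ is
rational homogeneous.

Thus $L$ is globally generated and big. It defines the Springer
contraction
$$
\phi:X\to X_0=\Proj\bigoplus_{k\geq 0}H^0(X,L^{\otimes k}).
$$
By lemma~\ref{lem:Kequiv}, $L'$ is globally generated and has the same
section ring. So $X'\to X_0$ is another crepant resolution. In the proof
of lemma~\ref{lem:relation} we saw that all curves contracted by $\phi$
are negative on the strict transform of an ample divisor of $X'$, and
that they lie in the locus where $f$ is undefined. That locus has
codimension at least two. Hence $\phi$ is small, and $f$ is its flop.
\qed

\end{document}
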